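\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\ord}{\operatorname{ord}_p}
\newcommand{\ap}{\langle a\rangle_p}

\begin{document}

\title[Parity of generalized Legendre polynomials]{The parity of generalized Legendre polynomials modulo arbitrary powers of $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_n(a,x)=\sum_{k=0}^n\binom ak\binom{-1-a}k(\frac{1-x}2)^k$, let $p$ be an odd prime, and let $a=\ap+pa'$ be a $p$-adic integer with $0\le\ap<p$. Z.-H. Sun proved that $P_{p-1}(a,-x)\equiv(-1)^{\ap}P_{p-1}(a,x)\pmod{p^2}$. We extend this polynomial congruence to every length, with the best possible modulus. An explicit linear map sends $P_{n-1}(a',x)$ to $P_{np-1}(a,x)$ for all $n$. We show that it sends $P_{n-1}(a',-x)$ to $(-1)^{\ap}P_{np-1}(a,-x)$ modulo exactly $(np)^2\binom{a'}n\binom{-1-a'}n$. The case $n=1$ is Sun's theorem, and $n=p^{r-1}$ gives a congruence modulo $p^{2r}$. We also expand the error to all orders in $p$, find the exact power of $p$ dividing $P_n(a,x)\pm P_n(a,-x)$ for every $n$ and every prime, and prove a version with two free parameters.
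\end{abstract}
\maketitle

\section{Introduction}

For an integer $n\ge0$ and a variable $a$ put
$$A_n(a)=\binom an\binom{-1-a}n=\prod_{h=0}^{n-1}\frac{(h-a)(h+1+a)}{(h+1)^2}\quad\text{and}\quad M_n(a)=n^2A_n(a).$$
The generalized Legendre polynomials of Z.-H. Sun \cite{S1} are
\begin{equation}P_n(a,x)=\sum_{k=0}^nA_k(a)\Big(\frac{1-x}2\Big)^k.\tag{1.1}\end{equation}
If $m$ is an integer with $0\le m\le n$, then both $P_n(m,x)$ and $P_n(-1-m,x)$ equal the Legendre polynomial $P_m(x)$, which satisfies $P_m(-x)=(-1)^mP_m(x)$.

For a prime $p$ let $\Z_p$ be the ring of $p$-adic integers. We write each $a\in\Z_p$ as $a=\ap+pa'$ with $\ap\in\{0,1,\ldots,p-1\}$ and $a'\in\Z_p$. We use $[y]$ for the integer part of $y$, and we always set $z=(1-x)/2$. For $f\in\Z_p[z]$ let $\ord f$ be the least $p$-adic order of a coefficient of $f$. A congruence $f\equiv g\pmod c$ means that $f-g\in c\,\Z_p[z]$. When $p$ is odd, $\Z_p[z]=\Z_p[x]$, so either variable may be used.

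The main theorem of \cite{S1} states that for any odd prime $p$,
\begin{equation}P_{p-1}(a,-x)\equiv(-1)^{\ap}P_{p-1}(a,x)\pmod{p^2}.\tag{1.2}\end{equation}
For $x=1$ and $a=-\frac12,-\frac13,-\frac14,-\frac16$ it gives four congruences conjectured by Rodriguez-Villegas \cite{RV} and first proved by Mortenson \cite{M}. There are $q$-analogues of (1.2) due to Guo and Zeng \cite{GZe}, Guo, Pan and Zhang \cite{GPZ}, and Ni and Pan \cite{NP}. Mao and Pan \cite{MP} treated other transformations of ${}_2F_1$ in the same spirit. In these results the modulus is the square of a prime or of a cyclotomic polynomial.

Higher moduli have been reached at the point $x=1$. Let $p>3$, and let $E_n(x)$ be the Euler polynomials. Z.-H. Sun \cite{S2} showed that for rational $a\in\Z_p$,
\begin{equation}P_{p-1}(a,-1)\equiv(-1)^{\ap}+p^2a'(a'+1)E_{p-3}(-a)\pmod{p^3}.\tag{1.3}\end{equation}
For the four values of $a$ above, Z.-W. Sun \cite[Conjecture 10]{Su} conjectured congruences which amount to
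\begin{equation}\frac{P_{np-1}(a,-1)-(-1)^{\ap}P_{n-1}(a,-1)}{M_n(a)}\equiv-p^2E_{p-3}(-a)\pmod{p^3}.\tag{1.4}\end{equation}
Liu \cite{L} proved that $p^2$ divides the numerator. Guo and Zudilin \cite{GZu} (for $a=-\frac12$) and Ni \cite{N} proved that $p^{2r}$ divides it when $n=p^{r-1}$.

Here we keep the variable $x$ and remove the restrictions on the length and on the modulus. Let $T_a$ be the linear map on $\Z_p[z]$ given by
\begin{equation}T_az^j=\sum_{l=pj}^{pj+p-1}c_l(a)z^l,\qquad c_l(a)=\frac{A_l(a)}{A_{[l/p]}(a')}.\tag{1.5}\end{equation}
The factors of the denominator cancel, so that $c_l(a)\in\Z_p$ is defined for all $a\in\Z_p$; see Lemma 2.2. By construction $T_a(P_{n-1}(a',x))=P_{np-1}(a,x)$. In Section 2 we prove that for odd $p$ and all $n\ge1$,
\begin{equation}P_{np-1}(a,-x)\equiv(-1)^{\ap}T_a\big(P_{n-1}(a',-x)\big)\pmod{(np)^2A_n(a')}.\tag{1.6}\end{equation}
For $n=1$ this gives (1.2), and for $n=p^{r-1}$ it holds modulo $p^{2r}$. The modulus is best possible in every case. In fact, for all $n\ge0$,
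\begin{equation}\ord\Big(P_n(a,-x)-(-1)^{\ap}T_a\big(P_{[n/p]}(a',-x)\big)\Big)=\ord M_{n+1}(a).\tag{1.7}\end{equation}
We deduce a congruence in which $T_a$ does not appear. Let $P_n'(a,x)=\frac d{dx}P_n(a,x)$ and
$$W_n(a,x)=(1-x^2)\big(P_n'(a,x)P_n(a,-x)+P_n(a,x)P_n'(a,-x)\big).$$
Then
\begin{equation}W_{np-1}(a,x)\equiv(-1)^{\ap}\,p\,W_{n-1}(a',x^p)\pmod{(np)^2A_n(a')}.\tag{1.8}\end{equation}

In Section 3 we settle the question of how far (1.2) extends with no change in its form. Suppose that $p^{r-1}\le n<p^r$, and write $a=m_r+p^ra_r$ with $m_r\in\{0,1,\ldots,p^r-1\}$ and $a_r\in\Z_p$. For odd $p$ we show that
\begin{equation}\ord\big(P_n(a,x)-(-1)^{m_r}P_n(a,-x)\big)=\min\Big\{2+\ord\big(a_r(a_r+1)\big),\ \min_{n<k<p^r}\ord A_k(a)\Big\}.\tag{1.9}\end{equation}
Theorem 3.1 also covers the other sign and the prime $2$. In particular, merely replacing $p$ by $p^r$ in (1.2) gives a statement that is false in general.

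In Section 4 we expand the error in (1.6) to all orders in $p$ and find its leading term in closed form. This refines (1.2) modulo $p^3$, and at $x=1$ it yields (1.4). In Section 5 we replace $-1-a$ by an independent parameter $b$.

\section{General congruences for $P_{np-1}(a,x)$}

For $N\ge1$ let $F_N(a)$ be the polynomial $\sum_{k<N}A_k(a)z^k=P_{N-1}(a,x)$. We write $f^*(z)=f(1-z)$, so that $F_N^*(a)=P_{N-1}(a,-x)$. The coefficient of $z^l$ in $F_N^*(a)$ is
$$B_{N,l}(a)=(-1)^l\sum_{k=0}^{N-1}\binom klA_k(a).$$
Let $D=-\frac d{dz}z(1-z)\frac d{dz}$. This operator preserves $\Z_p[z]$ and commutes with $f\mapsto f^*$.

\begin{lemma} For $N\ge1$ we have
\begin{equation}(D-a(a+1))F_N(a)=M_N(a)z^{N-1},\qquad(D-a(a+1))F_N^*(a)=M_N(a)(1-z)^{N-1}.\tag{2.1}\end{equation}
If $a\in\Z_p$ and $f=f_0+f_1z+\cdots\in\Z_p[z]$ satisfies $f_1=A_1(a)f_0$, then
\begin{equation}\ord(F_N^*(a)-f)\le\ord M_N(a).\tag{2.2}\end{equation}
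\end{lemma}

\begin{proof} Since $Dz^k=k(k+1)z^k-k^2z^{k-1}$ and $M_{k+1}(a)=(k-a)(k+1+a)A_k(a)$, the operator $D-a(a+1)$ sends $A_k(a)z^k$ to $M_{k+1}(a)z^k-M_k(a)z^{k-1}$. Summing over $k<N$ gives the first identity, and $z\mapsto1-z$ gives the second.

The constant term of $(D-a(a+1))f$ is $-f_1-a(a+1)f_0=0$. Hence $(D-a(a+1))(F_N^*(a)-f)$ has constant term $M_N(a)$, and (2.2) follows.
\end{proof}

Fix a prime $p$ and $m\in\{0,1,\ldots,p-1\}$. For $0\le i<p$ define elements of $\Z_p[[s,y]]$ by
\begin{align*}v_i(s,y)&=\prod_{h=0}^{i-1}\frac{(y+h-m-s)(y+h+1+m+s)}{(y+h+1)^2},\\
u(s,y)&=\frac{(y+p)^2}{(y-s)(y+p+s)}\prod_{h=0}^{p-1}\frac{(y+h-m-s)(y+h+1+m+s)}{(y+h+1)^2}.\end{align*}
The first fraction in $u$ cancels exactly those linear factors of the product whose constant terms are divisible by $p$. For $j\ge0$ put
\begin{equation}\gamma_{pj+i}(s)=v_i(s,pj)\prod_{e=0}^{j-1}u(s,pe)\in\Z_p[s].\tag{2.3}\end{equation}

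\begin{lemma} Let $l\ge0$ and $j=[l/p]$.

{\rm(i)} We have $A_l(m+pt)=\gamma_l(pt)A_j(t)$, and $\gamma_{pj}(pt)$ is a unit for $t\in\Z_p$.

{\rm(ii)} If $l<np$ and $t$ is an integer with $-n\le t<n$, then
$$B_{np,l}(m+pt)=(-1)^{m+(p+1)t}\gamma_l(pt)B_{n,j}(t).$$
\end{lemma}

\begin{proof} In the product for $A_l(m+pt)$, the indices $pe\le h<pe+p$ contribute
$$u(pt,pe)\frac{(e-t)(e+1+t)}{(e+1)^2},$$
and $u(pt,pe)$ is a unit. The indices $pj\le h<l$ contribute $v_{l-pj}(pt,pj)$. This gives (i).

For an integer $b$ let $\sigma(b)=(-1)^b$ if $b\ge0$, and $\sigma(b)=(-1)^{b+1}$ if $b<0$. If $-N\le b<N$, then $F_N(b)$ is the Legendre polynomial of degree $b$ or $-1-b$. So $B_{N,k}(b)=\sigma(b)A_k(b)$ for $k<N$. We apply this with $(N,b)=(np,m+pt)$ and with $(N,b)=(n,t)$. As $m+pt\ge0$ exactly when $t\ge0$, we have $\sigma(m+pt)\sigma(t)=(-1)^{m+(p+1)t}$. Now (ii) follows from (i).
\end{proof}

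For $\ap=m$ the precise meaning of $c_l(a)$ in (1.5) is $\gamma_l(pa')$. Since $c_{pj}(a)$ is a unit,
\begin{equation}\ord T_af=\ord f\quad(f\in\Z_p[z]).\tag{2.4}\end{equation}
We shall also use the identities
\begin{equation}M_{np}(a)=p^2c_{np}(a)M_n(a'),\qquad(n-1)!^2M_n(t)=(-1)^n\prod_{e=-n}^{n-1}(t-e).\tag{2.5}\end{equation}

\begin{lemma} Let $n\ge1$. Suppose that $g(t)$ is a finite sum of products $U(t)V(pt)$ with $U,V\in\Z_p[t]$ and $\deg U\le2n-2$, and that $g$ vanishes at distinct points $t_1,\ldots,t_{2n}\in\Z_p$. Then
$$g(t)=p^2H(pt)(t-t_1)\cdots(t-t_{2n})\quad\text{for some }H\in\Z_p[s].$$
\end{lemma}

\begin{proof} The polynomial $p^{2n-2}g(s/p)$ lies in $\Z_p[s]$ and vanishes at $pt_1,\ldots,pt_{2n}$. It therefore equals $H(s)(s-pt_1)\cdots(s-pt_{2n})$ with $H\in\Z_p[s]$. Put $s=pt$ and divide by $p^{2n-2}$.
\end{proof}

\begin{theorem} Suppose that $p$ is an odd prime, $n\ge1$ and $0\le m<p$. There are polynomials $H_{n,l}\in\Z_p[s]$ such that for all $a\in\Z_p$ with $\ap=m$,
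\begin{equation}F_{np}^*(a)=(-1)^mT_aF_n^*(a')+p^2M_n(a')\sum_{l=0}^{np-1}\binom{n-1}{[l/p]}H_{n,l}(pa')z^l.\tag{2.6}\end{equation}
In particular {\rm(1.6)} holds, and for $0\le l<np$ and $j=[l/p]$ we have
\begin{equation}\sum_{k=0}^{np-1}\binom klA_k(a)\equiv(-1)^{m+l+j}c_l(a)\sum_{k=0}^{n-1}\binom kjA_k(a')\quad\Big({\rm mod}\ (np)^2A_n(a')\binom{n-1}j\Big).\tag{2.7}\end{equation}
\end{theorem}

\begin{proof} Fix $l$ and $j$, put $C=j!\,(n-1-j)!\,(n-1)!$, and consider
$$g(t)=C\big(B_{np,l}(m+pt)-(-1)^m\gamma_l(pt)B_{n,j}(t)\big).$$
For $j\le e<n$ the polynomial
$$U_e(t)=C\binom ejA_e(t)=\frac{(n-1-j)!}{(e-j)!}\cdot\frac{(n-1)!}{e!}\prod_{h=0}^{e-1}(h-t)(h+1+t)$$
has integer coefficients and degree at most $2n-2$.

Let $l\le k<np$ and $e=[k/p]$. We have $\ord y!=[y/p]+\ord[y/p]!$ for every integer $y\ge0$, and $[(k-l)/p]$ is $e-j$ or $e-j-1$. Hence $\binom kl$ is a unit times $\binom ej$ or a unit times $p(e-j)\binom ej$. By Lemma 2.2(i), $C\binom klA_k(m+pt)$ is therefore a $\Z_p$-multiple of $U_e(t)\gamma_k(pt)$. Also $CB_{n,j}(t)=(-1)^j\sum_eU_e(t)$. Thus $g$ has the form required in Lemma 2.3.

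Since $p$ is odd, Lemma 2.2(ii) shows that $g$ vanishes at $t=-n,\ldots,n-1$. By Lemma 2.3 and (2.5),
$$g(t)=p^2(n-1)!^2M_n(t)H_{n,l}(pt)\quad\text{with }H_{n,l}\in\Z_p[s].$$
As $(n-1)!^2/C=\binom{n-1}j$, dividing by $C$ gives the coefficient of $z^l$ in (2.6).
\end{proof}

For instance, $a=-\frac12$ and $n=p^{r-1}$ give, for $0\le l<p^r$ and $j=[l/p]$,
$$\sum_{k=0}^{p^r-1}\binom kl\frac{\binom{2k}k^2}{16^k}\equiv\frac{(-1)^{\frac{p-1}2}\binom{2l}l^2}{(-16)^{l-j}\binom{2j}j^2}\sum_{k=0}^{p^{r-1}-1}\binom kj\frac{\binom{2k}k^2}{16^k}\pmod{p^{2r}}.$$

\begin{remark} The case $n=1$ of Theorem 2.1 contains \cite[Theorem 2.2 and Corollary 2.4]{S1}. The idea of deforming the parameter and using the values at which the series terminate is not new. Pan, Tauraso and Wang \cite{PTW} used two such values to prove (1.2) at $x=1$. Guo and Zudilin \cite{GZu} and Ni \cite{N} used $2p^{r-1}$ of them, in a $q$-setting, for the results quoted after (1.4). One may view (1.6) as a counterpart, for truncated series, of Dwork's theorem \cite{D} on the behaviour of the hypergeometric Frobenius matrix under Kummer's transformations. We do not use that theorem.
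\end{remark}

\begin{corollary} Suppose that $p$ is an odd prime, $n\ge1$ and $a,f(0),\ldots,f(np-1)\in\Z_p$. Put $g(j)=\sum_{i=0}^{p-1}c_{pj+i}(a)f(pj+i)$. Then, modulo $(np)^2A_n(a')$,
$$\sum_{k=0}^{np-1}A_k(a)\sum_{l=0}^k\binom kl(-1)^lf(l)\equiv(-1)^{\ap}\sum_{k=0}^{n-1}A_k(a')\sum_{j=0}^k\binom kj(-1)^jg(j).$$
\end{corollary}

\begin{proof} Multiply (2.7) by $(-1)^lf(l)$ and sum over $l$. \end{proof}

For $n=1$ this gives \cite[Theorem 2.4]{S1}. We next prove (1.7).

\begin{theorem} Suppose that $p$ is an odd prime, $a\in\Z_p$, $n\ge1$ and $(n-1)p<N\le np$. Then
$$\ord\big(F_N^*(a)-(-1)^{\ap}T_aF_n^*(a')\big)=\ord M_N(a).$$
\end{theorem}

\begin{proof} If $N\le k<np$, then $p\nmid k$, so $A_k(a)$ is a unit times $M_k(a)$. Moreover $A_k(a)$ divides $M_{k+1}(a)$. Hence $M_N(a)$ divides $A_k(a)$ for all these $k$, and it divides $M_{np}(a)$, which is a unit times $p^2M_n(a')$. By Theorem 2.1,
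$$F_N^*(a)\equiv F_{np}^*(a)\equiv(-1)^{\ap}T_aF_n^*(a')\pmod{M_N(a)}.$$
Since $c_0(a)=1$ and $c_1(a)=A_1(a)$, every polynomial in the image of $T_a$ satisfies the hypothesis of (2.2). This gives the opposite inequality.
\end{proof}

\begin{lemma} Suppose that $p$ is an odd prime, $a\in\Z_p$ and $0\le j<n$. Then
$$M_n(a')\binom{n-1}j\equiv0\pmod{n+j}\quad\text{and}\quad c_{np}(a)c_{jp}(a)\equiv1\pmod{p(n+j)}.$$
\end{lemma}

\begin{proof} By (2.5),
$$M_n(a')\binom{n-1}j=(-1)^n\,2n(n+j)\binom{n+j-1}j\binom{2n-1}{n+j}\binom{a'+n}{2n},$$
which gives the first congruence.

For $b\in\Z_p$ let $\Pi(b,K)$ be the product of the units among $b,b+1,\ldots,b+K-1$. Then $c_{np}(a)=\Pi(-a,np)\Pi(1+a,np)/\Pi(1,np)^2$, and likewise for $c_{jp}(a)$. Changing the signs of the $j(p-1)$ factors gives $\Pi(b,jp)=\Pi(1-b-jp,jp)$. Also $\Pi(1,jp)=\Pi(0,jp)$. So with $K=p(n+j)$,
$$c_{np}(a)c_{jp}(a)=\frac{\Pi(-a-jp,K)\,\Pi(1+a-jp,K)}{\Pi(1-jp,K)^2}.$$
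The numbers $b,\ldots,b+K-1$ cover each class of $\Z_p/K\Z_p$ equally often. Hence $\Pi(b,K)$ modulo $K$ does not depend on $b$, and the second congruence follows.
\end{proof}

\begin{theorem} Suppose that $p$ is an odd prime, $a\in\Z_p$ and $n\ge1$. Then
$$W_{np-1}(a,x)\equiv(-1)^{\ap}\,p\,W_{n-1}(a',x^p)\pmod{(np)^2A_n(a')}.$$
\end{theorem}

\begin{proof} For $F=F_N(a)$ we have
$$-\tfrac12W_{N-1}(a,x)=z(1-z)\Big(F^*\frac{dF}{dz}-F\frac{dF^*}{dz}\Big).$$
This vanishes at $z=0$. By (2.1) its derivative in $z$ is
$$F\,DF^*-F^*DF=M_N(a)\big((1-z)^{N-1}F-z^{N-1}F^*\big).$$
Therefore
\begin{equation}-\tfrac12W_{N-1}(a,x)=M_N(a)\big(I_{N,a}(1)-I_{N,a}(z)-I_{N,a}(1-z)\big),\tag{2.8}\end{equation}
where $I_{N,a}(z)=\sum_{l<N}B_{N,l}(a)z^{N+l}/(N+l)$.

Write $I=I_{np,a}$, $J=I_{n,a'}$ and $\varepsilon=(-1)^{\ap}$. The terms of $I$ with $p\nmid l$ lie in $\Z_p[z]$. For $l=pj$, (2.7) and Lemma 2.4 give
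$$c_{np}(a)B_{np,pj}(a)\equiv\varepsilon\,c_{np}(a)c_{jp}(a)B_{n,j}(a')\equiv\varepsilon B_{n,j}(a')\pmod{p(n+j)}.$$
Hence $c_{np}(a)I(z)-\varepsilon J(z^p)/p\in\Z_p[z]$. By (2.5) and (2.8),
$$-\tfrac12W_{np-1}(a,x)\equiv\varepsilon pM_n(a')\big(J(1)-J(z^p)-J((1-z)^p)\big)\pmod{p^2M_n(a')}.$$
If $f\equiv g\pmod p$ in $\Z_p[z]$, then $f^k\equiv g^k\pmod{pk}$ for all $k\ge1$, and so $J(f)\equiv J(g)\pmod p$. We may thus replace $z^p$ by $(1-x^p)/2$ and $(1-z)^p$ by $(1+x^p)/2$. By (2.8) the right side then becomes $-\frac12\varepsilon pW_{n-1}(a',x^p)$.
\end{proof}

\begin{corollary} If $p$ is an odd prime, $a\in\Z_p$ and $r\ge1$, then $W_{p^r-1}(a,x)\equiv0\pmod{p^{r+1}}$. In particular,
$$P_{p^r-1}(a,0)P'_{p^r-1}(a,0)\equiv0\pmod{p^{r+1}}.$$
\end{corollary}

\begin{proof} Since $W_0=0$ and $2r\ge r+1$, this follows from Theorem 2.3 by induction on $r$. \end{proof}

\section{The exact order of $P_n(a,x)\pm P_n(a,-x)$}

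In this section $p$ is any prime and $a\in\Z_p$. Put $\varepsilon(a)=(-1)^{\ap}$ for odd $p$, and $\varepsilon(a)=(-1)^{\langle a\rangle_2+\langle a'\rangle_2}$ for $p=2$. Let $a_0=a$ and $a_{i+1}=(a_i)'$, so that $a=m_r+p^ra_r$ with $m_r\in\{0,1,\ldots,p^r-1\}$.

\begin{lemma} For $n\ge1$ we have $F_{np}^*(a)\equiv\varepsilon(a)T_aF_n^*(a')\pmod{pM_n(a')}$.
\end{lemma}

\begin{proof} In view of Theorem 2.1 we may take $p=2$. Fix $m=\langle a\rangle_2$. Both sides and the modulus are continuous in $a'$, so we may assume that $a'$ is a nonnegative integer. Let
$$\chi(t)=(-1)^{m+n}\sum_{k=0}^{a'+2n}\binom{t+n}k(-2)^k.$$
Then $\chi(t)=(-1)^{m+t}$ for $t=-n,\ldots,n-1$ and for $t=a'$. Since $2^k/k!\in2\Z_2$ for $k\ge1$, we have $\chi\in1+2\Z_2[t]$. For $0\le l<2n$ put
$$g(t)=(n-1)!^2\big(B_{2n,l}(m+2t)-\chi(t)\gamma_l(2t)B_{n,[l/2]}(t)\big).$$
By Lemma 2.2(i), $g\in\Z_2[t]$ and the reduction of $g$ modulo $2$ has degree at most $2n-2$. By Lemma 2.2(ii), $g$ is divisible by the monic polynomial $\prod_{e=-n}^{n-1}(t-e)$ of degree $2n$. So the quotient lies in $2\Z_2[t]$. Now put $t=a'$ and use (2.5).
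\end{proof}

\begin{lemma} For $\eta=\pm1$ let $\delta_N(a,\eta)=\ord(F_N^*(a)-\eta F_N(a))$. Suppose that $N\ge2$.

{\rm(i)} We have $\delta_{Np}(a,\varepsilon(a)\eta)=\delta_N(a',\eta)$.

{\rm(ii)} If $N$ is not a power of $p$, then $\delta_N(a,\eta)=\min\{\delta_{N+1}(a,\eta),\ \ord A_N(a)\}$.
\end{lemma}

\begin{proof} Taking $f=\eta F_N(a)$ in (2.2) gives
\begin{equation}\delta_N(a,\eta)\le\ord M_N(a)\quad\text{for all }N\ge2\text{ and }a\in\Z_p.\tag{3.1}\end{equation}
By Lemma 3.1,
$$F_{Np}^*(a)-\varepsilon(a)\eta F_{Np}(a)\equiv\varepsilon(a)T_a\big(F_N^*(a')-\eta F_N(a')\big)\pmod{pM_N(a')}.$$
By (2.4) the right side has order $\delta_N(a',\eta)$. By (3.1) the modulus is either zero or of larger order. This gives (i).

For (ii) write $N=p^eN_0$ with $p\nmid N_0$, so that $N_0\ge2$. Using (i) $e$ times, then (3.1), and then Lemma 2.2(i), we find for a suitable sign $\eta_0$ that
$$\delta_N(a,\eta)=\delta_{N_0}(a_e,\eta_0)\le\ord M_{N_0}(a_e)=\ord A_{N_0}(a_e)=\ord A_N(a).$$
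The polynomials defining $\delta_N$ and $\delta_{N+1}$ differ by a multiple of $A_N(a)$. So this inequality gives $\delta_N\le\delta_{N+1}$. For the same reason $\delta_N\ge\min\{\delta_{N+1},\ord A_N(a)\}$, and (ii) follows.
\end{proof}

\begin{theorem} Suppose that $p$ is a prime, $a\in\Z_p$, $r\ge1$ and $p^{r-1}\le n<p^r$. Let $\eta=(-1)^{m_r}$ if $p$ is odd, and $\eta=(-1)^{m_r+\langle a_r\rangle_2}$ if $p=2$. Let
$$\mu=\min_{n<k<p^r}\ord A_k(a),$$
with $\mu=\infty$ if $n=p^r-1$. Then
\begin{align*}\ord\big(P_n(a,x)-\eta P_n(a,-x)\big)&=\min\Big\{\ord\frac{p^2a_r(a_r+1)}2,\ \mu\Big\},\\
\ord\big(P_n(a,x)+\eta P_n(a,-x)\big)&=\min\{\ord2,\ \mu\}.\end{align*}
\end{theorem}

\begin{proof} The left sides are $\delta_{n+1}(a,\pm\eta)$. No $N$ with $n<N<p^r$ is a power of $p$, so Lemma 3.2(ii) gives
$$\delta_{n+1}(a,\pm\eta)=\min\{\delta_{p^r}(a,\pm\eta),\ \mu\}.$$
The base $p$ digits of $m_r$ are $\langle a_0\rangle_p,\ldots,\langle a_{r-1}\rangle_p$. It follows that $\eta=\varepsilon(a_0)\cdots\varepsilon(a_{r-1})$, both for odd $p$ and for $p=2$. With $b=a_{r-1}$, Lemma 3.2(i) now gives
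$$\delta_{p^r}(a,\pm\eta)=\delta_p(b,\pm\varepsilon(b)).$$
By (2.5), $\ord M_p(b)=\ord(p^2a_r(a_r+1))$.

If $p$ is odd, then $\delta_p(b,\varepsilon(b))=\ord M_p(b)\ge2$ by Theorem 2.2. Consequently $F_p^*(b)+\varepsilon(b)F_p(b)\equiv2\varepsilon(b)F_p(b)\pmod{p^2}$, and $\delta_p(b,-\varepsilon(b))=0$.

If $p=2$, then
$$F_2^*(b)-F_2(b)=b(b+1)(2z-1),\qquad F_2^*(b)+F_2(b)=(1-b)(2+b).$$
The two orders add up to $\ord M_2(b)$. Since $\varepsilon(b)=1$ exactly when $b\equiv0,3\pmod4$, we get $\delta_2(b,-\varepsilon(b))=1$. Hence $\delta_2(b,\varepsilon(b))=\ord M_2(b)-1$.
\end{proof}

\begin{corollary} Suppose that $p$ is odd, $r\ge1$, $p^{r-1}\le n<p^r$ and $a_r\not\equiv0,-1\pmod p$. Then $P_n(a,x)\equiv\pm P_n(a,-x)\pmod{p^3}$ fails for both signs. Modulo $p^2$ it holds if and only if the sign is $(-1)^{m_r}$ and $p^2\mid A_k(a)$ for all $k$ with $n<k<p^r$.
\end{corollary}

\begin{proof} In Theorem 3.1 we now have $\ord(p^2a_r(a_r+1)/2)=2$ and $\ord2=0$. \end{proof}

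Take $a=-\frac12$, so that $a_r=-\frac12$ and $A_k(a)=\binom{2k}k^2/16^k$. The number $\binom{2k}k$ is prime to $p$ for $k=\frac{p^r-1}2$ and divisible by $p$ for $\frac{p^r-1}2<k<p^r$. Thus the first order in Theorem 3.1 is $2$ when $n\ge\frac{p^r-1}2$, and $0$ otherwise.

\begin{remark} For odd $p$, rational $a$ and $n=p^r-1$, the lower bound $2$ is implicit in the $q$-congruences of \cite{GPZ} and \cite{NP}. Theorems 2.2 and 3.1 concern polynomials. At a particular value of $x$ the order may be larger.
\end{remark}

\section{Congruences for $P_{np-1}(a,x)$ modulo higher powers of $p$}

In this section $p$ is an odd prime, $m=\ap$, $\varepsilon=(-1)^m$ and $\omega=1/(p-1)$.

\begin{lemma} Let $0\le i<p$ and $j,d,k\ge0$. The coefficient of $s^k$ in
$$\sum_{e=0}^d\binom de(-1)^{d-e}\gamma_{p(j+e)+i}(s)$$
has order at least $d(1-\omega)-k\omega$.
\end{lemma}

\begin{proof} Give the term $cs^ky^e$ the weight $\ord c+(k+e)\omega$. The weight of an element of $\Z_p[[s,y]]$ is the least weight of its terms. We have
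$$u(s,y)\equiv\frac{(1-(y-s)^{p-1})(1-(y+s)^{p-1})}{(1-y^{p-1})^2}\pmod p,$$
so $u-1$ has weight at least $1$. Replacing a factor $y$ by $p$ raises the weight of a term by $1-\omega$. Therefore the operator
$$\Theta v=u(s,y)v(s,y+p)-v(s,y)=(u-1)v(s,y+p)+\big(v(s,y+p)-v(s,y)\big)$$
raises weights by at least $1-\omega$. By (2.3) and induction on $d$, the sum in the lemma equals
$$(\Theta^dv_i)(s,pj)\prod_{e=0}^{j-1}u(s,pe).$$
Neither the substitution $y=pj$ nor multiplication by an element of $\Z_p[s]$ lowers weights. So the sum has weight at least $d(1-\omega)$.
\end{proof}

\begin{theorem} For each $a\in\Z_p$ there are polynomials $Q_0,Q_1,\ldots\in\Z_p[x]$, independent of $n$, such that
$$\ord Q_d\ge d-\Big[\frac{d+2}{p-1}\Big]$$
and, for every $n\ge1$,
$$P_{np-1}(a,-x)=\varepsilon\,T_a\big(P_{n-1}(a',-x)\big)+(np)^2A_n(a')\sum_{d=0}^{n-1}\binom{n-1}d\Big(\frac{1+x}2\Big)^{p(n-1-d)}Q_d(x).$$
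\end{theorem}

\begin{proof} We first turn Theorem 2.1 into an identity between operators. Let $s$ and $w$ be new variables. On polynomials in $w$ we let $D$ act in the variable $w$. Define $\Z_p[s]$-linear maps $\mathcal T,\mathcal G,\mathcal R$ from $\Z_p[s,w]$ to $\Z_p[s,z]$ by
\begin{gather*}\mathcal Tw^j=\sum_{i=0}^{p-1}\gamma_{pj+i}(s)z^{pj+i},\qquad\mathcal Gf=(\mathcal Tf)^*-\varepsilon\,\mathcal T\big(f(1-w)\big),\\
\mathcal Rw^{n-1}=\sum_{l=0}^{np-1}\binom{n-1}{[l/p]}H_{n,l}(s)z^l.\end{gather*}
Let $f_n=\sum_{k<n}A_k(s/p)w^k$. Since (2.6) holds for infinitely many values $s=pa'$, it gives the identity $\mathcal Gf_n=p^2M_n(s/p)\mathcal Rw^{n-1}$. By (2.1) the right side is $\mathcal R(p^2D-s^2-ps)f_n$. The $f_n$ form a basis of $\mathbb Q_p(s)[w]$ over $\mathbb Q_p(s)$, so
$$\mathcal G=\mathcal R\circ(p^2D-s^2-ps).$$
Write $\mathcal T=\sum_ks^k\mathcal T_k$ with $\Z_p$-linear maps $\mathcal T_k:\Z_p[w]\to\Z_p[z]$, and expand $\mathcal G$ and $\mathcal R$ in the same way. Comparing coefficients of $s^{k+2}$ gives
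\begin{equation}\mathcal R_k=-\mathcal G_{k+2}-p\,\mathcal R_{k+1}+p^2\,\mathcal R_{k+2}D\qquad(k\ge0).\tag{4.1}\end{equation}

We extend any $\Z_p$-linear map $\mathcal U:\Z_p[w]\to\Z_p[z]$ to $\Z_p[z,w]$ by $\Z_p[z]$-linearity. For $\xi\in\Z_p[z]$ we say that $\mathcal U$ has \emph{type} $(\xi,k)$ if
$$\ord\mathcal Uf\ge d(1-\omega)-k\omega\quad\text{whenever }d\ge0\text{ and }f\in(w-\xi)^d\,\Z_p[z,w].$$
By the binomial theorem this property depends only on $\xi$ modulo $p$.

The coefficient of $z^{p(j+d)+i}$ in $\mathcal T_k(w^j(w-z^p)^d)$ is the number estimated in Lemma 4.1, and all other coefficients vanish. Thus $\mathcal T_k$ has type $(z^p,k)$. It follows that $f\mapsto(\mathcal T_kf)^*$ has type $((1-z)^p,k)$, and that $f\mapsto\mathcal T_k(f(1-w))$ has type $(1-z^p,k)$. From now on let $\xi=(1-z)^p$. Since $\xi\equiv1-z^p\pmod p$, the map $\mathcal G_k$ has type $(\xi,k)$.

We claim that $\mathcal R_k$ has type $(\xi,k+2)$. Fix $n$ and consider only polynomials $f$ of degree less than $n$ in $w$. This set is preserved by $D$, and $\mathcal R_k$ vanishes on it for large $k$. So we may use downward induction on $k$. If $(w-\xi)^d$ divides $f$, then $(w-\xi)^{\max(d-2,0)}$ divides $Df$. The three terms on the right of (4.1), applied to $f$, therefore have orders at least
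$$d(1-\omega)-(k+2)\omega,\qquad1+d(1-\omega)-(k+3)\omega,\qquad2+(d-2)(1-\omega)-(k+4)\omega.$$
Each of these is at least $d(1-\omega)-(k+2)\omega$, which proves the claim.

Finally put $Q_d=\sum_k(pa')^k\,\mathcal R_k((w-\xi)^d)$. This is a finite sum, and the claim gives
$$\ord Q_d\ge d(1-\omega)-2\omega=d-\frac{d+2}{p-1}.$$
Orders are integers, so the stated bound holds. Apply $\mathcal R$ to
$$w^{n-1}=\sum_{d=0}^{n-1}\binom{n-1}d\xi^{n-1-d}(w-\xi)^d,$$
set $s=pa'$, and insert the result in (2.6). As $1-z=(1+x)/2$, we obtain the required identity.
\end{proof}

The cases $n\le d+1$ of Theorem 4.1 determine $Q_0,\ldots,Q_d$, and $\ord Q_d\to\infty$. Hence, for any $K$, finitely many values of $n$ determine the error in (1.6) modulo $p^K(np)^2A_n(a')$ for all $n$.

We now compute $Q_0$. Let $\Lambda$ be the set of pairs $(j,k)$ with $0\le j\le k\le p-1$ and $j\equiv k\equiv m+1\pmod2$. For $(j,k)\in\Lambda$ put
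$$\lambda_{j,k}=\frac{k!}{j!}\prod_{i=j,j+2,\ldots,k}\frac1{(i-a)(i+1+a)},\qquad\text{and let}\quad S(a,x)=\sum_{(j,k)\in\Lambda}\lambda_{j,k}x^j.$$
The denominators are units, because $m$ and $p-1-m$ have the parity opposite to that of $i$.

\begin{theorem} In Theorem {\rm4.1} we have
$$Q_0(x)=\frac{c_p(a)}{2^{p-2}}\sum_{(j,k)\in\Lambda}\binom{p-1}k\lambda_{j,k}x^j.$$
If $p>3$ or $n=1$, then modulo $p^3n^2A_n(a')$ we have
\begin{equation}\varepsilon P_{np-1}(a,-x)\equiv T_a\big(P_{n-1}(a',-x)\big)-2(np)^2A_n(a')\Big(\frac{1+x}2\Big)^{p(n-1)}S(a,x).\tag{4.2}\end{equation}
In particular, for every odd prime $p$,
$$(-1)^{\ap}P_{p-1}(a,-x)\equiv P_{p-1}(a,x)+2p^2a'(a'+1)S(a,x)\pmod{p^3}.$$
\end{theorem}

\begin{proof} Both sides of the formula for $Q_0$ are continuous in $a'$, so in proving it we may assume that $M_1(a')=-a'(a'+1)\ne0$. We have $p^2M_1(a')Q_0=F_p^*(a)-\varepsilon F_p(a)$. Hence $Q_0=\sum q_jx^j$, where $j<p$ and $j\equiv m+1\pmod2$. By (2.1) and (2.5),
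$$(D-a(a+1))Q_0=c_p(a)\big((1-z)^{p-1}-\varepsilon z^{p-1}\big)=\frac{c_p(a)}{2^{p-2}}\sum_{j\equiv m+1\ ({\rm mod}\ 2)}\binom{p-1}jx^j.$$
Since $Dx^j=j(j+1)x^j-j(j-1)x^{j-2}$, this means that
$$(j-a)(j+1+a)\,j!\,q_j=\frac{c_p(a)}{2^{p-2}}\binom{p-1}jj!+(j+2)!\,q_{j+2}$$
for $j\equiv m+1\pmod 2$. Solving downward from $q_j=0$ for $j\ge p$ gives the formula.

Modulo $p$ we have $c_p(a)\equiv1$ by Lemma 2.4, $2^{2-p}\equiv2$, and $\binom{p-1}k\equiv(-1)^k=-\varepsilon$ for $(j,k)\in\Lambda$. So $Q_0\equiv-2\varepsilon S(a,x)\pmod p$. If $p>3$ and $d\ge1$, then $(d+2)/(p-1)<d$, and so $Q_d\equiv0\pmod p$. If $n=1$, only $Q_0$ occurs. In both cases Theorem 4.1 gives (4.2).
\end{proof}

\begin{corollary} If $p>3$, $a\in\Z_p$ and $n\ge1$, then
$$\sum_{k=0}^{np-1}A_k(a)\equiv(-1)^{\ap}\sum_{k=0}^{n-1}A_k(a')-(np)^2A_n(a')E_{p-3}(-a)\pmod{p^3n^2A_n(a')}.$$
\end{corollary}

\begin{proof} Put $x=1$, that is $z=0$, in (4.2). As $T_a$ preserves the value at $z=0$, it suffices to show that $2\varepsilon S(a,1)\equiv E_{p-3}(-a)\pmod p$. Modulo $p$ both sides depend only on $m$, so we may take $a=m+p$. The assertion then follows by comparing (1.3) with the case $n=1$, $x=1$ of (4.2).
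\end{proof}

For $a=-\frac12,-\frac13,-\frac14,-\frac16$ and $p>3$ we have $a'=a$ or $a'=-1-a$. So $A_k(a')=A_k(a)$, and Corollary 4.1 becomes (1.4).

\section{Congruences for $\sum_{k=0}^{np-1}\binom ak\binom bk\binom kl$}

Let $p$ be an odd prime and let $\Gamma_p$ be Morita's gamma function. We use the following facts from \cite[Chapter 7]{R}. The function $\Gamma_p$ is continuous on $\Z_p$, and its values are units. The ratio $\Gamma_p(y+1)/\Gamma_p(y)$ is $-y$ if $p\nmid y$, and $-1$ if $p\mid y$. We have $\Gamma_p(y)\Gamma_p(1-y)=\pm1$, with a sign depending only on $\langle y\rangle_p$. For integers $y\ge0$,
\begin{equation}y!=(-1)^{y+1}\,\Gamma_p(1+y)\,p^{[y/p]}\,[y/p]!.\tag{5.1}\end{equation}

Let $a,b\in\Z_p$ and let $l\ge0$ be an integer. Write $\alpha=\ap$, $\beta=\langle b\rangle_p$ and $i=\langle l\rangle_p$. If $i>\alpha+\beta$, put $j=[l/p]+1$ and $\kappa=pj$. If $i\le\alpha+\beta$, put $j=[l/p]$ and
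$$\kappa=\big(p(a'-j)\big)^{e_1}\big(p(b'-j)\big)^{e_2}\big(p(a'+b'+1-j)\big)^{e_3}.$$
Here $e_1$, $e_2$, $e_3$ equal $1$ when $i>\alpha$, $i>\beta$, $i\le\alpha+\beta-p$ respectively, and equal $0$ otherwise. A factor with exponent $0$ is read as $1$. In both cases define
$$\rho_l(a,b)=\frac{\kappa\,\Gamma_p(1+a+b-l)}{\Gamma_p(1+l)\,\Gamma_p(1+a-l)\,\Gamma_p(1+b-l)}.$$

\begin{lemma} If $a$ is a nonnegative integer and $b\in\Z_p$, then
$$\binom al\binom{a+b-l}a=\rho_l(a,b)\binom{a'}j\binom{a'+b'-j}{a'}.$$
\end{lemma}

\begin{proof} By continuity we may assume that $b$ is an integer with $b\ge l$. For $y=l,\ a-l,\ b-l,\ a+b-l$ the values of $[y/p]$ are
\begin{align*}&j-1,\quad a'-j,\quad b'-j,\quad a'+b'-j&&\text{if }i>\alpha+\beta,\\
&j,\quad a'-j-e_1,\quad b'-j-e_2,\quad a'+b'-j+e_3&&\text{if }i\le\alpha+\beta.\end{align*}
If $a\ge l$, then $a',b'\ge j$, and (5.1) gives
$$\frac{(a+b-l)!}{l!\,(a-l)!\,(b-l)!}=\rho_l(a,b)\frac{(a'+b'-j)!}{j!\,(a'-j)!\,(b'-j)!},$$
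which is the assertion. If $a<l$, then $[(a-l)/p]<0$. Hence either $a'<j$, or else $a'=j$ and $\kappa$ contains the factor $a'-j$. In this case both sides vanish.
\end{proof}

\begin{theorem} Suppose that $p$ is an odd prime, $a,b\in\Z_p$, $n\ge1$ and $0\le l<np$. With $j$ as above,
$$\sum_{k=0}^{np-1}\binom ak\binom bk\binom kl\equiv\rho_l(a,b)\sum_{k=0}^{n-1}\binom{a'}k\binom{b'}k\binom kj\quad\Big({\rm mod}\ (np)^2\binom{a'}n\binom{b'}n\Big).$$
\end{theorem}

\begin{proof} Fix $\alpha$ and $\beta$. By continuity we may assume that $a'+b'=-e$ for an integer $e\ge2$. Then $a+b$ is a negative integer. We keep $e$ fixed and regard $t=a'$ as a variable, so that $a=\alpha+pt$ and $b=\beta-pe-pt$.

The number $2l-1-a-b$ is a fixed nonnegative integer. Therefore
$$\frac1{\Gamma_p(1+a-l)\Gamma_p(1+b-l)}=\pm\frac{\Gamma_p(l-b)}{\Gamma_p(1+a-l)}$$
is, up to a fixed sign, a product of factors $a+h$ with $h$ in a fixed finite set of integers. Thus $\rho_l(a,b)$ is a polynomial in $pt$ over $\Z_p$. Separating the factors divisible by $p$ as in Lemma 2.2(i), we see that $\binom ak$ is $\binom{a'}{[k/p]}$ times such a polynomial, and similarly for $\binom bk$.

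Let $g(t)$ be $(n-1)!^2$ times the difference of the two sides in the theorem. By the preceding paragraph $g$ has the form required in Lemma 2.3. If $a'\in\{0,1,\ldots,n-1\}$, then $a$ is an integer with $0\le a<np$. Vandermonde's identity then evaluates the two sums as $\binom al\binom{a+b-l}a$ and $\binom{a'}j\binom{a'+b'-j}{a'}$, so $g(t)=0$ by Lemma 5.1. By symmetry $g(t)=0$ when $b'\in\{0,1,\ldots,n-1\}$. These $2n$ values of $t$ are distinct, because $a'+b'<0$. Lemma 2.3 now shows that $p^2n!^2\binom{a'}n\binom{b'}n$ divides $g(t)$, and we divide by $(n-1)!^2$.
\end{proof}

\begin{remark} The sum on the left is $(-1)^l$ times the coefficient of $z^l$ in $\sum_{k<np}\binom ak\binom bk(1-z)^k$. So Theorem 5.1 is the form that (1.6) takes for two independent parameters. For $n=1$ and $l=0$ the sum was determined modulo $p^2$ in \cite[Theorem 4.1]{S1}, and in terms of $\Gamma_p$ in \cite[Theorem 1.1]{MP}. The gamma quotient for $l=0$ goes back to Koblitz's $p$-adic version of Gauss's summation formula; see \cite{Di}.
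\end{remark}

\end{document}
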